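\documentclass[12pt, reqno]{amsart}
\usepackage{amsthm,amsfonts,amsmath,amssymb}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\F}{\mathbb{F}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\HWV}{\mathrm{HWV}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ver}{\mathrm{Ver}}
\newcommand{\Det}{\mathrm{Det}}
\newcommand{\bl}{\pmb{\lambda}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\Sy}{{\textstyle\bigvee}}
\newcommand{\Al}{{\textstyle\bigwedge}}

\title[Fundamental invariants in positive characteristic]{Highest weight vectors and fundamental invariants of tensors in positive characteristic}
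\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study highest weight polynomials on tensors of odd order $d$ in characteristic $p>2$. We prove that the highest weight spaces whose weights have first parts at most $k_1,\ldots,k_d$ all have the dimensions given by Kronecker coefficients if and only if $\sum(k_i-1)\le p-3$. Past this threshold we construct new hyperdeterminants from the odd line of the Verlinde category. As a result, the least degree of an SL-invariant of large $n\times\cdots\times n$ tensors is $n(p/d+O(1))$. We determine it exactly when $\lceil (p-2)/d\rceil$ is odd, and up to two possible values otherwise.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Let $d\ge3$ be odd, let $\F$ be an algebraically closed field, and let $\GL(n)^{\times d}$ act on $V=(\F^n)^{\otimes d}$. This paper is about the highest weight spaces
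\begin{equation}\label{eq:hwv}
\HWV_{\bl}\,\Sy^m V
\end{equation}
of the symmetric algebra, where $\bl=(\lambda^{(1)},\ldots,\lambda^{(d)})$ consists of partitions of $m$ with at most $n$ parts. When all of them equal the rectangle $n\times k:=(k^n)$, the space \eqref{eq:hwv} consists of the $\SL(n)^{\times d}$-invariant polynomials of degree $nk$. An invariant of the least positive degree $\delta_d(n)$ is called \emph{fundamental}.

\vspace{0.5em}

Over $\mathbb C$ the dimension of \eqref{eq:hwv} is the Kronecker coefficient $g(\bl)$. Amanov and Yeliussizov \cite{ay} described these spaces by generators and relations, using a duality with highest weight vectors of conjugate weight in an exterior algebra. Since exterior algebras are finite-dimensional, the duality forces
\begin{equation}\label{eq:zero}
\delta_d(n)\ge n\lceil n^{1/(d-1)}\rceil .
\end{equation}
This bound is due to B\"urgisser and Ikenmeyer \cite{bi} for $d=3$ and was proved in \cite{ayfund} for all odd $d$; see also \cite{lzx}. Thus in characteristic zero, tensors of odd order have no invariants of degree linear in $n$, and so no analogue of the determinant or of Cayley's first hyperdeterminant.

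\vspace{0.5em}

In characteristic $p$ the bound \eqref{eq:zero} fails. Glynn \cite{gl98} found an invariant of degree $n(p-1)$ for every $n$, and later used it to prove the Alon--Tarsi conjecture in order $p-1$ \cite{gl10}. In the other direction, good filtrations show that \eqref{eq:hwv} behaves as over $\mathbb C$ once $p$ is large compared with $n$, cf.\ \cite{dm}. We are not aware of earlier results on $\delta_d(n)$ for fixed $p$ and large $n$ beyond Glynn's. Here we find exactly where the duality of \cite{ay} breaks down, and show that invariants of linear degree appear at that point.

\vspace{0.5em}

We prove three results.

{\bf 1. Degrees of fundamental invariants.} For large $n$ the degree $\delta_d(n)$ is about $np/d$, smaller than Glynn's degree by a factor of about $d$. This follows from the next two results.

{\bf 2. The threshold for Kronecker coefficients.} We give the exact condition on the first parts of $\bl$ which guarantees that \eqref{eq:hwv} has dimension $g(\bl)$. It involves neither $n$ nor $m$.

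{\bf 3. Modular hyperdeterminants.} We construct invariants of linear degree past the threshold. On the threshold they have an explicit formula and do not vanish at unit tensors.

\vspace{0.5em}

From now on $\F$ has characteristic $p\ge3$. (For $p=2$, Glynn's invariant gives $\delta_d(n)=n$.)

\subsection{Degrees of fundamental invariants}
Put
$$\kappa:=1+\Big\lceil\frac{p-2}{d}\Big\rceil ,$$
the least integer $k$ with $d(k-1)\ge p-2$.

\begin{theorem}[Degrees of invariants, cf.\ \S\,\ref{sec:degrees}]\label{th:A}
Let $n\ge dp$ and $n>(\kappa-1)^{d-1}$. There is no nonzero $\SL(n)^{\times d}$-invariant of degree $nk$ for $0<k<\kappa$, and there is one for every even $k\ge\kappa$. In particular,
$$\delta_d(n)=n\kappa\ \text{ for even }\kappa,\qquad \delta_d(n)\in\{n\kappa,\,n(\kappa+1)\}\ \text{ for odd }\kappa .$$
\end{theorem}

For example, for $d=3$ and $p\equiv2\pmod 3$ we get $\delta_3(n)=n(p+1)/3$ for all large $n$.

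\begin{remark}
For odd $\kappa$ we do not decide between the two values.
\end{remark}

\subsection{The threshold for Kronecker coefficients}
Let $\Delta_T$ be the highest weight polynomials of \cite{ay}, indexed by $(0,1)$-tables $T$ of conjugate weight (see \S\,\ref{sec:hwv}).

\begin{theorem}[Threshold, cf.\ \S\,\ref{sec:threshold}]\label{th:B}
For positive integers $k_1,\ldots,k_d$ the following are equivalent:
\begin{itemize}
\item[(a)] $\sum_{i=1}^d(k_i-1)\le p-3$;
\item[(b)] $\dim\HWV_{\bl}\Sy^mV=g(\bl)$ for all $n$, $m$ and all $\bl$ with $\lambda^{(i)}_1\le k_i$ for every $i$.
\end{itemize}
When they hold, the spaces in (b) are spanned by the polynomials $\Delta_T$.
\end{theorem}

\begin{remark}
Condition (a) resembles Serre's condition for semisimplicity of tensor products \cite{serre}. It is imposed on the auxiliary space $\F^{k_1}\otimes\cdots\otimes\F^{k_d}$ given by the duality, while $V$ may be arbitrarily large. The proof that (a) implies (b) uses an exterior version of the $p$-complexes of Troesch \cite{tr}.
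\end{remark}

\subsection{Modular hyperdeterminants}
The invariants in Theorem~\ref{th:A} come from the following statement.

\begin{theorem}[Modular hyperdeterminants, cf.\ Theorems~\ref{th:explicit} and \ref{th:exist}]\label{th:C}
Let $k<p$ be even.

(i) If $d(k-1)=p-2$, then for every $n\ge1$ the polynomial $\Det_n$ given by \eqref{eq:det} is an $\SL(n)^{\times d}$-invariant of degree $nk$. These invariants are multiplicative on direct sums and do not vanish at the unit tensors $\mathsf I_n=\sum_{i=1}^n e_i^{\otimes d}$.

(ii) If $d(k-1)\ge p-2$, then there is a nonzero invariant of degree $nk$ for every $n\ge d(p-k-1)$.
\end{theorem}

\begin{example}
Let $d=3$, $p=5$ and $k=2$. Then $n\times n\times n$ tensors have an invariant of degree $2n$ for every $n$, whereas over $\mathbb C$ this requires $n\le4$. Its monomials are indexed by $3$-edge-coloured cubic multigraphs on $2n$ vertices with labelled edges. Their coefficients are read off from the graph polynomials $\prod(z_j-z_i)$.
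\end{example}

The reason for Theorem~\ref{th:C} is as follows. In characteristic $p$ the dual of \eqref{eq:hwv} is the space of sign coinvariants of a highest weight space, and this can be larger than the corresponding part of the exterior algebra. The difference is visible in the Verlinde category \cite{gm,ost}. There a Jordan block of size $p-1$ becomes an odd line, whose exterior powers never vanish.

\begin{remark}
Over $\mathbb C$, nonvanishing at the unit tensor of the fundamental invariant for $n=k^{d-1}$ is the $d$-dimensional Alon--Tarsi problem \cite{bi,ayfund}. Part (i) settles the corresponding nonvanishing question for the modular invariants $\Det_n$. It does not imply the statement over $\mathbb C$.
\end{remark}

\section{Preliminaries}

\subsection{Words and tables}
We use the notation of \cite{ay}. Let $A(\lambda)$ be the set of words with $\lambda_a$ letters $a$ for each $a$. For a word $s$ put $(-1)^s:=(-1)^{\mathrm{inv}(s)}$. A \emph{table} $S\in A(\bl)$ is a $d\times m$ array with rows $s_i\in A(\lambda^{(i)})$, and $(-1)^S:=\prod_i(-1)^{s_i}$.

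The group $S_m$ permutes the columns of tables. We write $\|S\|$ for the order of the stabilizer of $S$, and $A^{\mathrm{lex}}(\bl)$ for the tables with lexicographically sorted columns. A \emph{$(0,1)$-table} is one with distinct columns. Each column indexes a basis vector of $V$, and $\bigotimes e_S$, $\Sy e_S$, $\Al e_S$ denote the products of these vectors. Symmetric and exterior powers are always \emph{quotients} of tensor powers. The standard basis identifies $\Sy V$ with the polynomials on $V$.

\subsection{Good filtrations}
Let $H$ be a product of general linear groups. Denote by $W(\mu)$, $H^0(\mu)$ and $L(\mu)$ its Weyl, dual Weyl and simple modules. Then $\HWV_\mu M=\Hom_H(W(\mu),M)$. Call $M$ \emph{good} if it has a filtration by dual Weyl modules. Put $\mathrm{ht}(\nu):=\sum_{\alpha>0}\langle\nu,\alpha^\vee\rangle$. We use the following facts.
\begin{itemize}
\item[(G1)] Tensor products of good modules are good \cite[II.4.21]{jan}.
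\item[(G2)] A finite-dimensional module $M$ is good if and only if $\Ext^i_H(W(\mu),M)=0$ for all $\mu$ and all $i>0$. In that case $\dim\HWV_\mu M$ is the coefficient of the Weyl character of $\mu$ in the character of $M$ \cite[II.4.16]{jan}.
\item[(G3)] Suppose all factors $\GL(k_i)$ of $H$ have $k_i<p$. If $M$ is good, then $\Ext^i_H(W(\mu),L(p\nu)\otimes M)=0$ for $i>\mathrm{ht}(\nu)$.
\end{itemize}
For $M=\F$, (G3) is a case of \cite[II.6.20]{jan}, which gives
$$\Ext^i_H(W(\mu),L(\xi))=0\quad\text{for } i>\sum_{\alpha>0}\big(\lceil\langle\xi+\rho,\alpha^\vee\rangle/p\rceil-1\big).$$
Hence $L(p\nu)$ has a right resolution of length $\mathrm{ht}(\nu)$ by good modules. Tensoring it with $M$ gives the general case, as in \cite{fp}.

\subsection{Highest weight vectors}\label{sec:hwv}
Let $\lambda\vdash m$ have at most $n$ parts, and let $t\in A(\lambda')$. Define $u_t\in(\F^n)^{\otimes m}$ by placing the tensor $\sum_{\pi\in S_\ell}\sgn(\pi)\,e_{\pi(1)}\otimes\cdots\otimes e_{\pi(\ell)}$, with $\ell=\lambda'_a$, in the positions of the letter $a$, for each $a$. The vectors $u_t$ are the polytabloids. They span the Specht module $S^\lambda$, which equals $\HWV_\lambda(\F^n)^{\otimes m}$ by the dimension count in (G2).

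For a $(0,1)$-table $T\in A(\bl')$, the polynomial $\Delta_T$ is the image in $\Sy^mV$ of
$$(-1)^T\,u_{t_1}\otimes\cdots\otimes u_{t_d}\in V^{\otimes m}.$$

\subsection{Kronecker coefficients}
The number $g(\bl)$ is the dimension of the space of $S_m$-invariants in the tensor product of the complex Specht modules of shapes $\lambda^{(i)}$. If $\lambda^{(i)}_1\le k_i$, then since $d$ is odd,
\begin{equation}\label{eq:kron}
g(\bl)=\dim\HWV_{\bl'}\,\Al^m(\mathbb C^{k_1}\otimes\cdots\otimes\mathbb C^{k_d}).
\end{equation}
In particular, $g(\bl)=0$ for $m>k_1\cdots k_d$.

\subsection{The Verlinde category}
Let $C_p$ be the cyclic group of order $p$, and let $J_i$ be its representation by a Jordan block of size $i\le p$. There are a semisimple symmetric tensor category $\Ver_p$ and an $\F$-linear symmetric monoidal functor $\Phi:\mathrm{Rep}\,C_p\to\Ver_p$ with the following properties \cite{ost,eov}.
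\begin{itemize}
\item[(V1)] $\Phi(J_p)=0$, and the simple objects are $L_i:=\Phi(J_i)$ for $1\le i<p$. The unit object is $\mathbf 1=L_1$.
\item[(V2)] $L_i\otimes L_j\cong\bigoplus_{a=1}^{\min(i,j,p-i,p-j)}L_{|i-j|+2a-1}$. In particular, $L_{i+j-1}$ occurs whenever $i+j\le p$.
\item[(V3)] The object $\Pi:=L_{p-1}$ satisfies $\Pi^{\otimes2}\cong\mathbf 1$, and $S_m$ acts on $\Pi^{\otimes m}$ by the sign.
\item[(V4)] $\Sy^aL_i=0$ for $i\ge2$ and $a>p-i$.
\end{itemize}

For $k<p$, let $C_p$ act on $\GL(k)$-modules through a regular unipotent element, so that $\Phi(\F^k)=L_k$. Call a dominant weight $\mu$ \emph{interior} if $\mu_1-\mu_k\le p-k$. The next lemma is well known, cf.\ \cite{gm,ost}.

\begin{lemma}\label{lem:tilt}
Let $k<p$. The module $(\F^k)^{\otimes m}$ is a direct sum of modules $L(\mu)=H^0(\mu)$ with $\mu$ interior and of a submodule which is free over $C_p$.
\end{lemma}

\begin{proof}
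Assume $k\ge2$, and call $\mu$ a \emph{wall} weight if $\mu_1-\mu_k=p-k+1$. By the linkage principle, Weyl modules of interior and wall weights are simple and have no extensions among themselves. For interior $\mu$, Pieri's rule then shows that $L(\mu)\otimes\F^k$ is a direct sum of such modules. By induction on $m$ it suffices to show that $L(\mu)$ is free for wall weights.

We may assume $\mu_k=0$. For $\mu=(p-k+1)$ freeness follows from (V4). The other wall weights arise by adding boxes one at a time in rows $2,\ldots,k-1$. The content of such a box differs modulo $p$ from the contents of the other addable boxes. By linkage, the new module is therefore a direct summand of $L(\mu)\otimes\F^k$, and so it is free.
\end{proof}

\section{Duality in positive characteristic}
Fix $k_1,\ldots,k_d<p$ and put
$$X:=\F^{k_1}\otimes\cdots\otimes\F^{k_d},\qquad H:=\GL(k_1)\times\cdots\times\GL(k_d).$$
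The group $C_p$ acts diagonally on $X$. In this section $\lambda_1^{(i)}\le k_i$ for all $i$. A linear map $\varphi$ defined on an $S_m$-module is \emph{alternating} if $\varphi\circ\sigma=\sgn(\sigma)\varphi$ for all $\sigma\in S_m$.

\begin{theorem}[Duality]\label{th:duality}
The space $\HWV_{\bl}\Sy^mV$ is isomorphic to the space of alternating functionals on $\HWV_{\bl'}X^{\otimes m}$. The polynomial $\Delta_T$ corresponds to the functional which projects to $\Al^mX$ and takes the coefficient of $\Al e_T$.
\end{theorem}

We first compare polynomials with symmetric tensors.

\begin{lemma}\label{lem:sym}
The operator $\sum_{\sigma\in S_m}\sigma$ induces an isomorphism
$$\mathrm{Sym}:\HWV_{\bl}\Sy^mV\longrightarrow\big(S^{\lambda^{(1)}}\otimes\cdots\otimes S^{\lambda^{(d)}}\big)^{S_m}.$$
\end{lemma}

\begin{proof}
The equivariant map $\mathrm{Sym}:\Sy^mV\to(V^{\otimes m})^{S_m}$ sends $\Sy e_S$ to $\|S\|$ times an orbit sum. It is therefore bijective on each weight space for which at least one of the $d$ components of the weight has all entries less than $p$.

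Let $f$ have weight $\bl$, and let $u$ be a unitriangular element of a single factor $\GL(n)$. Then $uf-f$ lies in a sum of such weight spaces, because the other components of the weight do not change. Hence $uf=f$ if and only if $u$ fixes $\mathrm{Sym}(f)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:duality}]
For $t\in A(\lambda')$ let $e_t^*$ be the corresponding coordinate functional on $S^{\lambda'}$. Over any field, $e_t^*\mapsto(-1)^tu_t$ defines an isomorphism $(S^{\lambda'})^*\otimes\sgn\cong S^\lambda$; see \cite[Theorem 8.15 and its proof]{james}. Take the tensor product of these $d$ isomorphisms. Since $d$ is odd, it matches alternating functionals with $S_m$-invariants, and Lemma~\ref{lem:sym} applies. The functional $\sum_\sigma\sgn(\sigma)e^*_{\sigma T}$ is sent to $\mathrm{Sym}(\Delta_T)$.
\end{proof}

The odd line $\Pi$ gives alternating functionals which need not factor through $\Al^mX$.

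\begin{corollary}\label{cor:odd}
Let $x:\Pi\to\Phi(X)$ be a morphism. If $\Phi(\phi)\circ x^{\otimes m}\ne0$ for some $\phi\in\Hom_H(X^{\otimes m},H^0(\bl'))$, then $\HWV_{\bl}\Sy^mV\neq0$.
\end{corollary}

\begin{proof}
By (V3), $\phi\mapsto\Phi(\phi)\circ x^{\otimes m}$ is an alternating linear map, and it is nonzero. Contravariant duality identifies its domain with $\HWV_{\bl'}X^{\otimes m}$ as an $S_m$-module.
\end{proof}

\section{Explicit modular hyperdeterminants}
In this section $p=d(k-1)+2$, so that $k$ is even, and $m=nk$.

\begin{definition}
For a word $s\in A(n\times k)$ and a table $S$ with rows $s_1,\ldots,s_d\in A(n\times k)$, put
$$D_s(z):=(-1)^s\prod_{i<j,\ s(i)=s(j)}(z_j-z_i),\qquad D_S:=D_{s_1}\cdots D_{s_d}.$$
The polynomial $D_S$ has degree $p-2$ in each of $z_1,\ldots,z_m$. On polynomials of at most this degree in each variable define a linear functional by
$$\Lambda(z_1^{a_1}\cdots z_m^{a_m}):=\begin{cases}\prod_{j=1}^{m/2}(a_{2j-1}+1)^{-1},&\text{if } a_{2j-1}+a_{2j}=p-2\text{ for all }j,\\0,&\text{otherwise.}\end{cases}$$
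The \emph{modular hyperdeterminant} is
\begin{equation}\label{eq:det}
\Det_n:=\sum_{S\in A^{\mathrm{lex}}((n\times k)^d)}\frac{\Lambda(D_S)}{\|S\|}\,\Sy e_S .
\end{equation}
The denominators are invertible since $k<p$.
\end{definition}

\begin{theorem}\label{th:explicit}
The polynomial $\Det_n$ is $\SL(n)^{\times d}$-invariant. For tensors $P,Q$ of sizes $n,n'$ we have $\Det_{n+n'}(P\oplus Q)=\Det_n(P)\,\Det_{n'}(Q)$. Moreover, $\Det_n(\mathsf I_n)\ne0$.
\end{theorem}

The proof needs two lemmas.

\begin{lemma}[Sign rule]\label{lem:sign}
Let $f(z_1,\ldots,z_m)$ have degree at most $p-2$ in each variable, and suppose $f(z_1+1,\ldots,z_m+1)=f$. Then $\Lambda(\sigma f)=\sgn(\sigma)\Lambda(f)$ for all $\sigma\in S_m$.
\end{lemma}

\begin{proof}
Under $z\mapsto z+1$, the polynomials in one variable of degree at most $p-2$ form the module $J_{p-1}$. For two such polynomials $f_1,f_2$, let $\Omega(f_1,f_2)$ be the coefficient of $z^{p-1}$ in $F_1f_2$, where $F_1'=f_1$ and $\deg F_1<p$. It does not depend on the constant term of $F_1$. It is invariant under the shift, because $\binom a{p-1}\equiv0\pmod p$ for $p\le a\le2p-2$.

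So $\Lambda=\Omega^{\otimes m/2}:J_{p-1}^{\otimes m}\to\F$ and $f:\F\to J_{p-1}^{\otimes m}$ are morphisms of $C_p$-modules. The scalar $\Lambda\circ\sigma\circ f$ can be computed after applying $\Phi$, and (V3) gives the claim.
\end{proof}

\begin{lemma}\label{lem:selberg}
Let $m=k$ and $D=\prod_{1\le i<j\le k}(z_j-z_i)$. Then $\Lambda(D^d)\ne0$.
\end{lemma}

\begin{proof}
Let $\Sigma=\{0<z_1<\cdots<z_k<1\}\subset\mathbb R^k$. A monomial $z^a$ of $D^d$ has total degree $k(p-2)/2$, and
$$\int_\Sigma z^a\,dz=\prod_{j=1}^k\frac1{b_j},\qquad b_j:=\sum_{i\le j}(a_i+1).$$
The sequence $0,b_1,\ldots,b_k$ has steps in $[1,p-1]$ and ends at $kp/2<p^2$. So $\prod b_j$ has $p$-adic valuation at most $k/2$, with equality exactly when all of $p,2p,\ldots,kp/2$ occur. It takes at least two steps to pass from one multiple of $p$ to the next. Equality therefore means that $b_{2j}=jp$ for all $j$, and then $b_{2j-1}\equiv a_{2j-1}+1$. This proves
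$$\Lambda(D^d)\equiv(k/2)!\;p^{k/2}\int_\Sigma D^d\,dz\pmod p .$$

Write $[a]:=\Gamma(1+a/2)$. Selberg's formula \cite{sel} with $\alpha=\beta=1$ and $\gamma=d/2$ gives
$$k!\int_\Sigma D^d\,dz=\prod_{j=0}^{k-1}\frac{\Gamma(1+j\gamma)^2\,\Gamma(1+(j+1)\gamma)}{\Gamma(2+(k+j-1)\gamma)\,\Gamma(1+\gamma)}=\prod_{j=0}^{k-1}\frac{[jd]^2\,[(j+1)d]}{[p+jd]\,[d]} .$$
The factors $\sqrt\pi$ cancel, as the integral is rational, and we disregard them. Then $[a]$ is a $p$-adic unit for even $a<2p$ and for odd $a<p$. It has valuation $1$ for odd $a$ with $p\le a<3p$.

We have $jd\le p-2$ for $j<k$, and $kd$ is even and less than $2p$. So the only factors which are not units are the $k/2$ factors $[p+jd]$ with $j$ even. The integral thus has valuation exactly $-k/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:explicit}]
Put $\zeta_i=(1,z_i,\ldots,z_i^{k-1})$. The multilinear form
$$(v_1,\ldots,v_m)\longmapsto\det(v_1\otimes\zeta_1,\ldots,v_m\otimes\zeta_m),\qquad v_i\in\F^n,$$
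is $\SL(n)$-invariant. Its value at $(e_{s(1)},\ldots,e_{s(m)})$ is $D_s(z)$ for $s\in A(n\times k)$, and zero for other words. Hence the tensor
$$\Theta:=\sum_{S\in A((n\times k)^d)}\Lambda(D_S)\,{\textstyle\bigotimes} e_S\in V^{\otimes m}$$
is $\SL(n)^{\times d}$-invariant.

The determinant also shows that $D_{\sigma s}=\sgn(\sigma)\,\sigma D_s$. By Lemma~\ref{lem:sign},
$$\Lambda(D_{\sigma S})=\sgn(\sigma)^{d+1}\Lambda(D_S)=\Lambda(D_S).$$
Thus $\Theta=\mathrm{Sym}(\Det_n)$, and $\Det_n$ is invariant by Lemma~\ref{lem:sym}.

On a direct sum, the only tables that contribute are concatenations of a table on the first $n$ letters and a table on the last $n'$ letters. Both parts have even length, so $\Lambda(D_S)$ and $\|S\|$ factor. In particular,
$$\Det_n(\mathsf I_n)=\big(\Lambda(D^d)/k!\big)^n,$$
which is nonzero by Lemma~\ref{lem:selberg}.
\end{proof}

\section{Invariants past the threshold}
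When $d(k-1)>p-2$ we have no product formula. Instead we prove nonvanishing by a Poincar\'e--Birkhoff--Witt argument in $\Ver_p$.

\begin{theorem}\label{th:exist}
Let $k<p$ be even and $d(k-1)\ge p-2$. If
$$nk\ge d(k-1)(p-k-1),$$
then there is a nonzero $\SL(n)^{\times d}$-invariant of degree $nk$.
\end{theorem}

In this section $k_1=\cdots=k_d=k$, $m=nk$ and $q=\min(k,p-k)$.

\begin{lemma}\label{lem:line}
The object $\Phi(X)=L_k^{\otimes d}$ contains $\Pi$.
\end{lemma}

\begin{proof}
By (V2), $L_k^{\otimes2}=L_1\oplus L_3\oplus\cdots\oplus L_{2q-1}$. Hence $L_k^{\otimes(d-1)}$ contains $L_j$ for every odd $j\le\min(p-2,(d-1)(q-1)+1)$. The odd number $j=p-k$ is in this range. This is clear if $q=p-k$, and for $q=k$ it is the hypothesis $d(k-1)\ge p-2$. Finally, $L_{p-k}\otimes L_k$ contains $\Pi$.
\end{proof}

Fix an embedding $x:\Pi\to\Phi(X)$. Put $Y:=\Phi(X)\otimes\Pi$, and let $y:\mathbf 1\to Y$ be the corresponding embedding. The Lie algebra object $\g:=\Phi(\mathfrak{sl}_k^{\oplus d})$ acts on $Y$ through $\Phi(X)$, and on $Y^{\otimes m}$ by the Leibniz rule. As $m$ is even, we may identify the $\g$-modules $Y^{\otimes m}$ and $\Phi(X^{\otimes m})$ so that $v:=y^{\otimes m}$ becomes $x^{\otimes m}$.

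Let $\rho_t:\g^{\otimes t}\to Y^{\otimes m}$ be the $t$-fold action on $v$. Put
$$U_t:=\sum_{1\le i\le t}\operatorname{im}\rho_i,\qquad U:=\bigcup_t U_t .$$

\begin{lemma}\label{lem:pbw}
The morphism $v$ does not factor through $U$.
\end{lemma}

\begin{proof}
Let $\mathfrak h$ be the kernel of the action map $\g\to Y$ at $y$. Choose a decomposition $\g=\mathfrak h\oplus Q_1\oplus\cdots\oplus Q_s$ with $Q_a\cong L_{j_a}$. Since $k<p$, we have $\mathfrak{gl}_k=\F\oplus\mathfrak{sl}_k$, and so $\g=(L_3\oplus\cdots\oplus L_{2q-1})^{\oplus d}$. Therefore $j_a\ge3$ and
\begin{equation}\label{eq:room}
\sum_a(p-j_a)\le d\sum_{i=1}^{q-1}(p-2i-1)=d(k-1)(p-k-1)\le m .
\end{equation}
The sum of the $Q_a$ embeds in $Y$ and has no unit summand. So we can write
$$Y=y(\mathbf 1)\oplus Q_1\oplus\cdots\oplus Q_s\oplus Y'.$$

For $\alpha=(\alpha_1,\ldots,\alpha_s)$ with $0\le\alpha_a\le p-j_a$, let
$$P_\alpha\subseteq Q_1^{\otimes\alpha_1}\otimes\cdots\otimes Q_s^{\otimes\alpha_s}\subseteq\g^{\otimes|\alpha|}$$
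be the image of the averaging idempotent of $S_{\alpha_1}\times\cdots\times S_{\alpha_s}$. This idempotent exists because $\alpha_a<p$.

\emph{Spanning.} Let $t\ge1$. Modulo $U_{t-1}$ the map $\rho_t$ is $S_t$-invariant, by the commutation relation in $\g$. It also vanishes on $\g^{\otimes(t-1)}\otimes\mathfrak h$. So modulo $U_{t-1}$ it factors through
$$\Sy^t(Q_1\oplus\cdots\oplus Q_s)=\bigoplus_{|\alpha|=t}\ \bigotimes_a\Sy^{\alpha_a}Q_a .$$
By (V4), the nonzero summands are the isomorphic images of the $P_\alpha$. Hence $U$ is the sum of the images of the $P_\alpha$ with $\alpha\ne0$.

\emph{Independence.} For $\beta$ in the same range, \eqref{eq:room} allows us to define the projection
$$\pi_\beta:Y^{\otimes m}\to Q_1^{\otimes\beta_1}\otimes\cdots\otimes Q_s^{\otimes\beta_s}\otimes y(\mathbf 1)^{\otimes(m-|\beta|)}.$$
Expand $\rho_{|\alpha|}$ by the Leibniz rule. A term survives $\pi_\beta$ only if each of the first $|\beta|$ tensor factors is acted upon. Thus $\pi_\beta\rho_{|\alpha|}$ vanishes on $P_\alpha$ when $|\beta|>|\alpha|$.

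When $|\beta|=|\alpha|$, each of these factors is acted upon exactly once. The restriction to $P_\alpha$ is then zero for $\beta\ne\alpha$, and for $\beta=\alpha$ it is $\prod_a\alpha_a!\ne0$ times the inclusion. By triangularity, $\bigoplus_\alpha P_\alpha\to Y^{\otimes m}$ is a monomorphism. Its component at $\alpha=0$ is $v$, and the image of the other components is $U$.
\end{proof}

\begin{lemma}\label{lem:center}
Let $\mu\ne0$ be an interior weight of $\GL(k)$ with $\sum_j\mu_j=0$. Then one of the central elements
$$c_i=\sum_{a_1,\ldots,a_i}E_{a_1a_2}E_{a_2a_3}\cdots E_{a_ia_1},\qquad i\ge1,$$
acts on $L(\mu)$ by a nonzero scalar.
\end{lemma}

\begin{proof}
Put $\ell_j=\mu_j+k-j$. The eigenvalues of the $c_i$ are given by the Perelomov--Popov formula \cite{pp}, which is an identity over $\mathbb Z$:
$$1-\frac kz-\sum_{i\ge1}\frac{c_i}{z^{i+1}}=\prod_{j=1}^k\frac{z-\ell_j-1}{z-\ell_j}.$$
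Suppose all eigenvalues vanish in $\F$. Then $\prod_j(z-\ell_j)/\prod_{a=0}^{k-1}(z-a)$ is invariant under $z\mapsto z+1$. As $k<p$, it is constant. So $\ell_j=a_j+pb_j$, where $(a_j)$ is a permutation of $(0,\ldots,k-1)$, and $\sum b_j=0$.

If the $b_j$ are not all zero, they take both signs, and $\ell_1-\ell_k\ge2p-k+1$. This contradicts $\ell_1-\ell_k\le p-1$. Hence $\mu=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:exist}]
Twist $X^{\otimes m}$ by $\det^{-n}$ in each factor of $H$. By Lemma~\ref{lem:tilt} it decomposes as $M_0\oplus M_1\oplus M_2$. Here $H$ acts trivially on $M_0$, the module $M_1$ is a sum of nontrivial simple modules whose weights are interior in each factor, and $\Phi(M_2)=0$.

For each simple summand of $M_1$, Lemma~\ref{lem:center} gives an element $c=c_i$ of one of the $d$ factors with an eigenvalue $\chi\ne0$ on it. Put $Z:=1-\prod(1-c/\chi)$, the product over these summands. Then $Z$ has no constant term and acts as the identity on $M_1$.

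The identity matrix of each $\mathfrak{gl}_k$ acts by zero on the twisted module. So the action of $Z$ is given by an $H$-invariant element of $\bigoplus_{i\ge1}(\mathfrak{sl}_k^{\oplus d})^{\otimes i}$. Applying $\Phi$, we see that $\Phi(Z)\circ v$ factors through $U$.

If $v$ factored through $\Phi(M_1)$, then $v=\Phi(Z)\circ v$, contrary to Lemma~\ref{lem:pbw}. So $v$ has a nonzero component in $\Phi(M_0)$. Corollary~\ref{cor:odd} now applies with $\bl=(n\times k)^d$, taking for $\phi$ the projection to a suitable line in $M_0$.
\end{proof}

\section{The threshold for Kronecker coefficients}\label{sec:threshold}
We now show that below the threshold every alternating functional comes from the exterior algebra. For an $S_m$-module $P$ and a subgroup $K\le S_m$, write
$$P_K:=P/\langle\sigma w-\sgn(\sigma)w:\ \sigma\in K,\ w\in P\rangle .$$

\begin{proposition}\label{prop:ext}
Suppose $\sum_i(k_i-1)\le p-3$. For every $m$ the following hold.

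(i) The $H$-module $\Al^mX$ is good.

(ii) For every dominant $\mu$ and every finite-dimensional good $M$, the natural map
$$\big(\HWV_\mu(X^{\otimes m}\otimes M)\big)_{S_m}\longrightarrow\HWV_\mu(\Al^mX\otimes M)$$
is an isomorphism.
\end{proposition}

\subsection{A complex of exterior powers}
We adapt the construction of \cite{tr}. Let $J=\F[t]/(t^p)$, and grade
$$B:=\Al^m(X\otimes J)=\bigoplus_{m_0+\cdots+m_{p-1}=m}\Al^{m_0}X\otimes\cdots\otimes\Al^{m_{p-1}}X$$
by the degree $\sum_i im_i$ in $t$. The top degree is $\tau=m(p-1)$. Multiplication by $t$ extends by the unsigned Leibniz rule to an $H$-linear operator $\partial$ of degree one with $\partial^p=0$. Put
$$C_{2j}:=B^{\tau-jp},\qquad C_{2j+1}:=B^{\tau-jp-1}.$$
We obtain a bounded complex, natural in the vector space $X$:
$$\cdots\longrightarrow C_3\xrightarrow{\ \partial\ }C_2\xrightarrow{\partial^{p-1}}C_1=X\otimes\Al^{m-1}X\xrightarrow{\ \partial\ }C_0=\Al^mX\longrightarrow0 .$$
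Its last map is the exterior product.

\begin{lemma}\label{lem:complex}
If $p\nmid m$, the complex $C_\bullet$ is exact. If $m=rp$, its homology $N$ is concentrated in position $r(p-1)$. Every composition factor of $N$ has the form $L(p\nu)$ with $\mathrm{ht}(\nu)\le r\sum_i(k_i-1)$.
\end{lemma}

\begin{proof}
A weight basis of $X$ decomposes $B$ into summands $\bigotimes_a\Al^{j_a}J$, compatibly with $\partial$, the grading and the torus. Regard these as modules over the Hopf algebra $\F[\partial]/(\partial^p)$, with $\partial$ primitive.

For $0<j<p$ the module $\Al^jJ$ is a summand of $J^{\otimes j}$, hence free. So a summand of $B$ is free unless all $j_a\in\{0,p\}$. On a free module $\ker\partial=\operatorname{im}\partial^{p-1}$ and $\ker\partial^{p-1}=\operatorname{im}\partial$, so it contributes no homology.

The remaining summands exist only for $m=rp$. They are lines of degree $r\binom p2=\tau-p\cdot r(p-1)/2$, so they lie in $C_{r(p-1)}$. Their weights are $p$ times weights of $\Al^rX$. Finally, each weight of $X$ has height at most $\sum_i(k_i-1)$.
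\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:ext}]
We use induction on $m$. The cases $m\le1$ are clear, since $X$ is a dual Weyl module. Let $m\ge2$, and consider the hypercohomology spectral sequence with
$$E_1^{-j,i}=\Ext_H^i(W(\mu),C_j\otimes M).$$
If $p\nmid m$, it converges to zero. If $m=rp$, its limit in total degree $s=i-j$ is $\Ext_H^{s+r(p-1)}(W(\mu),N\otimes M)$. For $s\ge-1$ we have $s+r(p-1)>r(p-3)$. So Lemma~\ref{lem:complex} and (G3) give, in both cases,
\begin{equation}\label{eq:limit}
E_\infty^{-j,i}=0\qquad\text{for } i-j\ge-1 .
\end{equation}

(i) Take $M=\F$. By induction and (G1), each $C_j$ is a direct sum of a good module and copies of $\Al^mX$, and $C_1$ is good. Suppose $\Ext^e_H(W(\mu),\Al^mX)\ne0$ for some $e\ge1$. Take $e$ maximal, which is possible by the bound from \cite[II.6.20]{jan} quoted above.

No nonzero differential leaves $E^{0,e}$. Those arriving at it come from $E^{-j,e+j-1}$ with $j\ge1$. These terms vanish: for $j=1$ because $C_1$ is good, and for $j\ge2$ by maximality of $e$. So $E_\infty^{0,e}\ne0$, contrary to \eqref{eq:limit}. By (G2), $\Al^mX$ is good.

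(ii) All the modules $C_j\otimes M$ are now good. Write $\mathcal H(-):=\HWV_\mu(-\otimes M)$ and $P:=\mathcal H(X^{\otimes m})$. By \eqref{eq:limit} the sequence
\begin{equation}\label{eq:exact}
\mathcal H(C_2)\longrightarrow\mathcal H(C_1)\longrightarrow\mathcal H(\Al^mX)\longrightarrow0
\end{equation}
is exact. By induction $\mathcal H(C_1)=P_{S_{m-1}}$, so $P\to\mathcal H(\Al^mX)$ is onto. Applying the induction hypothesis to one factor at a time, we find that $P\to\mathcal H(R)$ is onto for every summand $R=\bigotimes_i\Al^{m_i}X$ of $C_2$.

The composite $X^{\otimes m}\to R\to C_1$ is natural in $X$. Evaluating it on $e_1\otimes\cdots\otimes e_m\in(\F^m)^{\otimes m}$ shows that it is an element $\sum_\sigma a_\sigma\sigma$ of $\F S_m$ followed by the projection to $C_1$. The same evaluation gives $\sum_\sigma\sgn(\sigma)a_\sigma=0$, because the further composite to $C_0$ is zero.

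Hence the image of $\mathcal H(C_2)$ in $P_{S_{m-1}}$ maps to zero in $P_{S_m}$. By \eqref{eq:exact} we obtain a map $\mathcal H(\Al^mX)\to P_{S_m}$, and it is inverse to the natural one.
\end{proof}

\subsection{Proof of Theorem~\ref{th:B}}
Assume (a), so that all $k_i<p$. Theorem~\ref{th:duality} and Proposition~\ref{prop:ext}(ii) give
$$\HWV_{\bl}\Sy^mV\cong\big(\HWV_{\bl'}\Al^mX\big)^*.$$
By Proposition~\ref{prop:ext}(i), (G2) and \eqref{eq:kron}, the right side has dimension $g(\bl)$. It is spanned by the coordinate functionals, and these correspond to the $\Delta_T$.

Now assume that (a) fails. Decreasing the $k_i$, we may suppose that $\sum_i(k_i-1)=p-2$, so that all $k_i<p$. By (V2) there is an embedding $x:\Pi\to\Phi(X)$. Take $n\ge m>k_1\cdots k_d$. Since $x^{\otimes m}\ne0$, Lemma~\ref{lem:tilt} provides a summand $H^0(\bl')$ of $X^{\otimes m}$ such that $x^{\otimes m}$ has a nonzero component in $\Phi(H^0(\bl'))$. Then $\HWV_{\bl}\Sy^mV\ne0$ by Corollary~\ref{cor:odd}, whereas $g(\bl)=0$ by \eqref{eq:kron}. So (b) fails. \qed

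\section{Degrees of fundamental invariants}\label{sec:degrees}
The threshold theorem gives the form that \eqref{eq:zero} takes in characteristic $p$.

\begin{corollary}\label{cor:lower}
For $k<\kappa$ and every $n$, the space of invariants of degree $nk$ has the same dimension as over $\mathbb C$. Consequently,
$$\delta_d(n)\ge n\cdot\min\big(\kappa,\lceil n^{1/(d-1)}\rceil\big).$$
\end{corollary}

\begin{proof}
A nonzero homogeneous invariant has weight $(n\times k)^d$ for some $k$. If $k<\kappa$, then $d(k-1)\le p-3$ and Theorem~\ref{th:B} applies. By \eqref{eq:kron} the dimension is zero when $nk>k^d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:A}]
Since $n>(\kappa-1)^{d-1}$, Corollary~\ref{cor:lower} excludes $0<k<\kappa$. Let $k_0$ be the least even integer with $k_0\ge\kappa$. Since $n\ge dp$, Theorem~\ref{th:exist} gives nonzero invariants for all even $k$ with $k_0\le k\le p-1$.

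We have $2k_0-2\le p-1$. Indeed, $k_0=2$ for $p=3,5$, we have $k_0\le4$ for $p=7$, and $k_0\le2+p/3$ for $p\ge11$. So every even $k\ge k_0$ is a sum of even numbers from $[k_0,p-1]$. The product of the corresponding invariants is a nonzero invariant of degree $nk$.
\end{proof}

\begin{corollary}
Let $p\equiv2\pmod d$ and $n>((p-2)/d)^{d-1}$. Then
$$\delta_d(n)=n\,\frac{p+d-2}{d},$$
and $\Det_n$ is a fundamental invariant which does not vanish at the unit tensor.
\end{corollary}

\begin{proof}
Here $d(\kappa-1)=p-2$. Combine Corollary~\ref{cor:lower} with Theorem~\ref{th:explicit}.
\end{proof}

\begin{thebibliography}{EOV17}

\bibitem[AY22]{ayfund} A. Amanov and D. Yeliussizov, \emph{Fundamental invariants of tensors, Latin hypercubes, and rectangular Kronecker coefficients}, arXiv:2202.11059.

\bibitem[AY25]{ay} A. Amanov and D. Yeliussizov, \emph{Highest weight vectors of tensors}, arXiv preprint, April 2025.

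\bibitem[BI17]{bi} P. B\"urgisser and C. Ikenmeyer, \emph{Fundamental invariants of orbit closures}, J. Algebra 477 (2017), 390--434.

\bibitem[DM21]{dm} H. Derksen and V. Makam, \emph{Weyl's polarization theorem in positive characteristic}, Transform. Groups 26 (2021).

\bibitem[EOV17]{eov} P. Etingof, V. Ostrik and S. Venkatesh, \emph{Computations in symmetric fusion categories in characteristic $p$}, Int. Math. Res. Not. (2017), 468--489.

\bibitem[FP86]{fp} E. Friedlander and B. Parshall, \emph{Cohomology of Lie algebras and algebraic groups}, Amer. J. Math. 108 (1986), 235--253.

\bibitem[GM94]{gm} G. Georgiev and O. Mathieu, \emph{Fusion rings for modular representations of Chevalley groups}, Contemp. Math. 175 (1994), 89--100.

\bibitem[Gly98]{gl98} D. G. Glynn, \emph{The modular counterparts of Cayley's hyperdeterminants}, Bull. Austral. Math. Soc. 57 (1998), 479--492.

\bibitem[Gly10]{gl10} D. G. Glynn, \emph{The conjectures of Alon--Tarsi and Rota in dimension prime minus one}, SIAM J. Discrete Math. 24 (2010), 394--399.

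\bibitem[Jam78]{james} G. D. James, \emph{The representation theory of the symmetric groups}, Lecture Notes in Math. 682, Springer, 1978.

\bibitem[Jan03]{jan} J. C. Jantzen, \emph{Representations of algebraic groups}, 2nd ed., Amer. Math. Soc., 2003.

\bibitem[LZX21]{lzx} X. Li, L. Zhang and H. Xia, \emph{Two classes of minimal generic fundamental invariants for tensors}, arXiv:2111.07343.

\bibitem[Ost15]{ost} V. Ostrik, \emph{On symmetric fusion categories in positive characteristic}, arXiv:1503.01492.

\bibitem[PP68]{pp} A. M. Perelomov and V. S. Popov, \emph{Casimir operators for semisimple Lie groups}, Math. USSR-Izv. 2 (1968), 1313--1335.

\bibitem[Sel44]{sel} A. Selberg, \emph{Bemerkninger om et multipelt integral}, Norsk Mat. Tidsskr. 26 (1944), 71--78.

\bibitem[Ser94]{serre} J.-P. Serre, \emph{Sur la semi-simplicit\'e des produits tensoriels de repr\'esentations de groupes}, Invent. Math. 116 (1994), 513--530.

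\bibitem[Tro05]{tr} A. Troesch, \emph{Une r\'esolution injective des puissances sym\'etriques tordues}, Ann. Inst. Fourier 55 (2005), 1587--1634.

\end{thebibliography}

\end{document}
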